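\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\cE}{\mathbf{E}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cR}{\mathbf{R}}
\newcommand{\cW}{\mathbf{W}}
\newcommand{\cX}{\mathbf{X}}
\newcommand{\cY}{\mathbf{Y}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cart}{\mathbf{Cat}_{\times}}
\newcommand{\CAct}{\mathrm{CAct}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
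\newcommand{\Out}{\mathrm{Out}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ble}{\mathbb{B}_{\leq}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\seeapp}[1]{\begin{proof}See Appendix~\ref{#1}.\end{proof}}
\title{Cofree Change Action Models, With and Without Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarez-Picallo and Ong proposed the $\omega$-change actions on a cartesian category $\cC$ as a canonical model of generalised differentiation, final among the change action models carried by $\cC$ itself.
We remove this relativisation: after a necessary correction, their construction is cofree among all models, and models are exactly its coalgebras.
Contrary to their closure theorem, it is cartesian closed only when $\cC$ is a preorder.
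For every cartesian closed $\cC$ with countable limits we construct instead a cofree model with pointwise exponentials, and we prove that the word ``pointwise'' cannot be omitted, even over sets.
We also characterise the models that embed fully in a model with pointwise exponentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A program is incrementalised by supplying a second program that turns changes of the input into changes of the output.
Building on work of Cai et al.~\cite{Cai}, Alvarez-Picallo and Ong \cite{AO} treat this second program as a derivative.
Their \emph{change action models} are cartesian categories in which each object $A$ is acted on by a monoid of changes $\Delta A$, and each morphism $f$ has a derivative satisfying $f(a\oplus\delta)=f(a)\oplus\partial f(a,\delta)$.
Smooth maps, finite differences and polynomials over commutative Kleene algebras all fit this pattern.

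The central construction of \cite[Section~6]{AO} is the category $\CAct_\omega(\cC)$ of \emph{$\omega$-change actions} on a cartesian category $\cC$, whose morphisms carry derivatives of every order.
Two principal properties are stated for it.
It is a \emph{relativised} final coalgebra, meaning that each model structure on $\cC$ itself has a unique homomorphism into it.
And it is cartesian closed if $\cC$ is cartesian closed and has countable limits.

One would like a universal property with no relativisation.
Define a \emph{model over $\cC$} to be any change action model $\cX$ together with any product-preserving functor $\cX\to\cC$.
Given a class of models, the \emph{cofree} member of that class on $\cC$ is the terminal one over $\cC$.
We study three classes: all models, the cartesian closed models, and the \emph{$\lambda$-models}.
The last are the cartesian closed models in which a change of a function is the same as a function into changes, as in differential and difference $\lambda$-categories \cite{Manzonetto,AOlambda}.

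\begin{mainthm}
Let $\cC$ be a cartesian category.
\begin{enumerate}
\item The subcategory $\K(\cC)\subseteq\CAct_\omega(\cC)$ of coherent objects and maps is the cofree model on $\cC$. Change action models are precisely the coalgebras of the resulting comonad $\K$.
\item $\K(\cC)$ is cartesian closed if and only if $\cC$ is a cartesian closed preorder. The same is true of $\CAct_\omega(\cC)$.
\item If $\cC$ is cartesian closed and has countable limits, there is a cofree $\lambda$-model on $\cC$.
\item There is no cofree cartesian closed model on $\Set$.
\item A model has a fully faithful homomorphism into a $\lambda$-model if and only if it admits a flip (Definition~\ref{def:interval}).
\end{enumerate}
\end{mainthm}

Part (1) gives the relativised theorem on taking $\cX=\cC$.
Passing to a subcategory is unavoidable, because the derivative proposed in \cite{AO} is not regular on all of $\CAct_\omega(\cC)$ (Example~\ref{ex:incoherent}).
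Part (2) shows that the closure theorem of \cite{AO} fails with or without this correction.
Under exactly the hypotheses of that theorem, part (3) supplies a model that is both cartesian closed and universal.
By part (4), its universal property cannot be had in the larger class of all cartesian closed models.
The flip in part (5) interchanges the two directions of a second derivative. It exists in all three families of examples mentioned above.

\subsection*{Outline}
Section~\ref{sec:models} recalls the definitions.
Section~\ref{sec:coherent} introduces coherence and contains parts (1) and (2).
Section~\ref{sec:cubical} describes higher derivatives by cubes and shows that $\lambda$-models have flips.
Section~\ref{sec:closed} contains parts (3)--(5), and Section~\ref{sec:related} discusses earlier work.
Proofs not given in the body are in the Appendix.

\section{Change actions and their models}\label{sec:models}

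A \emph{cartesian category} has chosen finite products, and a \emph{cartesian functor} preserves them up to the canonical isomorphisms, which we usually suppress.
These form a category $\Cart$.
We work in a universe large enough for $\Set$ to be small.
Variables in equations denote generalised elements.

A \emph{change action} in $\cC$ consists of an object $A$, a monoid $(\Delta A,+,0)$ and a right action $\oplus:A\times\Delta A\to A$.
A \emph{differential map} $A\to B$ is a pair of morphisms $f:A\to B$ and $\partial f:A\times\Delta A\to\Delta B$ such that
\begin{gather*}
f(a\oplus u)=f(a)\oplus\partial f(a,u),\\
\partial f(a,0)=0,\qquad \partial f(a,u+v)=\partial f(a,u)+\partial f(a\oplus u,v).
\end{gather*}
The last two equations are called \emph{regularity}.
Put $TA=A\times\Delta A$ and $Tf=\pair{f\pi_1,\partial f}$.
Then $TA$ is the object of arrows of an internal category on $A$, with source, target, identities and composition
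\[
s(a,u)=a,\quad t(a,u)=a\oplus u,\quad z(a)=(a,0),\quad (a,u)\then(a\oplus u,v)=(a,u+v).
\]
The three equations say exactly that $(f,Tf)$ is an internal functor.
Change actions and differential maps form a cartesian category $\CAct(\cC)$, with componentwise products, and $\CAct$ is an endofunctor of $\Cart$.

\begin{defi}[\cite{AO}]
A \emph{change action model}, or simply a \emph{model}, is a cartesian category $\cX$ with a cartesian section $\alpha$ of the forgetful functor $\CAct(\cX)\to\cX$.
A \emph{homomorphism} is a cartesian functor $H:\cX\to\cY$ with $\CAct(H)\circ\alpha=\alpha\circ H$.
\end{defi}

In a model, $T$ is a cartesian endofunctor and $s,t,z$ are natural.
A homomorphism commutes with $\Delta$ on objects and preserves $\oplus,+,0$ and $\partial$.
In particular its \emph{comparison} $\pair{H\pi_1,H\pi_2}:HTA\to THA$ is a natural isomorphism.

\begin{defi}
A \emph{model over $\cC$} is a model $\cX$ with a cartesian functor $F:\cX\to\cC$.
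A member $(\cR,U)$ of a class of models over $\cC$ is \emph{cofree on $\cC$} in that class if, for every member $(\cX,F)$, there is exactly one homomorphism $H:\cX\to\cR$ with $UH=F$.
\end{defi}

We never require $F$ or $H$ to preserve exponentials.

\section{Coherent \texorpdfstring{$\omega$}{omega}-change actions}\label{sec:coherent}

\subsection{Sequences}
For a sequence $A=(A_0,A_1,\dots)$ of objects of $\cC$, set
\[
A[n]=\prod_{S\subseteq\{1,\dots,n\}}A_{|S|},\qquad A[0]=A_0.
\]
This is the $n$-th term of the derivative space of \cite{AO}.
Given $x\in A[n]$, let $x|S\in A[|S|]$ consist of the coordinates indexed by subsets of $S$, with $S$ renumbered in increasing order.

A \emph{pre-$\omega$-differential map} $f:A\to B$ is a sequence of morphisms $f_n:A[n]\to B_n$.
Equivalently, it is a family $f[n]:A[n]\to B[n]$ commuting with all restrictions, the correspondence being $f[n](x)_S=f_{|S|}(x|S)$.
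Composing such families termwise gives a category $\Seq(\cC)$, in which $f$ is invertible exactly when every $f[n]$ is.
Products are termwise, and $\varepsilon:A\mapsto A_0$ is a cartesian functor to $\cC$.

Let $\Delta A=(A_1,A_2,\dots)$.
We identify $(A\times\Delta A)[n]$ with $A[n+1]$ by placing the two components of coordinate $S$ at $S$ and $S\cup\{n+1\}$.
Define $\partial f:A\times\Delta A\to\Delta B$ by $(\partial f)_n=f_{n+1}$.
Then $(Tf)[n]=f[n+1]$.
Note that $f$ is specified by $f_0$ and $\partial f$, which may be chosen independently.

\smallskip\noindent\emph{Notation.}
We write an element of $A[2]$ as $(a,\delta,u,w)=(x_\emptyset,x_{\{2\}},x_{\{1\}},x_{\{1,2\}})$.
\smallskip

Call a cartesian category a \emph{pre-model} if it has operations $\Delta$ and $\partial$ for which $TA=A\times\Delta A$ and $Tf=\pair{f\pi_1,\partial f}$ define a cartesian functor.
Homomorphisms of pre-models are the cartesian functors that commute with $\Delta$ on objects and whose comparison is natural.
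Every model is a pre-model, and so is $\Seq(\cC)$.

\begin{lem}\label{lem:seq}
For each pre-model $\cX$ and cartesian functor $F:\cX\to\cC$ there is a unique homomorphism $F^\sharp:\cX\to\Seq(\cC)$ with $\varepsilon F^\sharp=F$.
On objects, $F^\sharp A=(F\Delta^kA)_{k\geq0}$.
\end{lem}
\seeapp{app:coherent}

\subsection{Coherence}
A \emph{structured sequence} is a sequence $A$ equipped, for each $j\geq0$, with a change action $(\Delta^jA,\Delta^{j+1}A,\oplus_j,+_j,0_j)$ in $\Seq(\cC)$.
Shifts and finite products of structured sequences are structured in the evident way.

\begin{defi}
A morphism $f$ of $\Seq(\cC)$ between structured sequences is \emph{coherent} if $(\partial^kf,\partial^{k+1}f)$ is a differential map in $\Seq(\cC)$ for every $k\geq0$.
A \emph{coherent $\omega$-change action} is a structured sequence whose maps $\oplus_j,+_j,0_j$ are all coherent.
\end{defi}

\begin{lem}\label{lem:coherent}
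Coherent $\omega$-change actions and coherent maps form a cartesian category $\K(\cC)$.
It is a model under $\gamma(A)=(A,\Delta A,\oplus_0,+_0,0_0)$ and $\gamma(f)=(f,\partial f)$.
\end{lem}
\begin{proof}
Say that $f$ is \emph{$n$-coherent} if the defining condition holds for $k<n$.
The $n$-coherent maps include identities, projections and maps to $1$, and are closed under composition, pairing and inverses.
This follows by induction on $n$ from the same facts for internal functors and the formulas
\begin{gather*}
\partial\Id=\pi_2,\qquad \partial\pi_i=\pi_i\pi_2,\qquad \partial\pair{f,g}=\pair{\partial f,\partial g},\\
\partial(gf)=\partial g\circ\pair{f\pi_1,\partial f},\qquad \partial(f^{-1})=\pi_2\circ(Tf)^{-1}.
\end{gather*}
Hence $\K(\cC)$ is a cartesian category.
It is closed under $\Delta$ and $\partial$ by definition, and the formulas show that $\gamma$ is a cartesian functor.
\end{proof}

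The category $\CAct_\omega(\cC)$ of \cite{AO} imposes only the components at level $0$ of these equations.
Its objects have pre-$\omega$-differential maps $\oplus_j,+_j$ and points $0_j:1\to A_{j+1}$ that make each $(A_j,A_{j+1})$ a change action in $\cC$.
Its morphisms, the \emph{$\omega$-differential maps}, are those $f$ for which each $(f_n,f_{n+1})$ is a differential map in $\cC$, with the product change action on $A[n]$.
The maps $\oplus_j$ and $+_j$ must be $\omega$-differential.
Coherence forces $(0_j)_n=(0_{j+n})_0$, so $\K(\cC)$ is a subcategory of $\CAct_\omega(\cC)$.

\begin{exa}\label{ex:incoherent}
In $\Set$, let $A=(\mathbb Z,\mathbb Z,\dots)$, where $\oplus_j=\pi_1$ and $(+_j)[n]$ is coordinatewise addition.
Put $f_2(a,\delta,u,w)=u$ and $f_n=0$ for $n\neq2$.
The actions are trivial and each $f_{n+1}$ is additive in its change argument, so $f$ is $\omega$-differential.
But $(\partial f\circ z)_1(a,u)=f_2(a,0,u,0)=u$, so $\partial f$ is not regular.
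Thus the formulas for $\gamma$ do not define a model on $\CAct_\omega(\Set)$.
\end{exa}

More generally, if those formulas define a model on a subcategory closed under products and shifts, then all its objects and maps are coherent. So $\K(\cC)$ is the largest such subcategory.

\subsection{The universal property}

\begin{thm}[Cofree model]\label{thm:cofree}
For every cartesian category $\cC$, the pair $(\K(\cC),\varepsilon)$ is the cofree model on $\cC$.
The category of models and homomorphisms is isomorphic to the category of coalgebras of the induced comonad $\K$ on $\Cart$.
\end{thm}
\begin{proof}
Let $(\cX,\alpha)$ be a model and $F:\cX\to\cC$ a cartesian functor.
Take $F^\sharp$ from Lemma~\ref{lem:seq}, and give $F^\sharp A$ the change actions $\CAct(F^\sharp)(\alpha(\Delta^jA))$.
For every $f:A\to B$, the pair $(F^\sharp f,\partial F^\sharp f)$ is the image of $\alpha(f)$, so it is a differential map. Moreover
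\[
\partial F^\sharp f=F^\sharp(\partial f)\circ\pair{F^\sharp\pi_1,F^\sharp\pi_2}^{-1}.
\]
By the closure properties in the proof of Lemma~\ref{lem:coherent}, if all maps $F^\sharp f$ are $n$-coherent then all are $(n+1)$-coherent.
Hence they are coherent.
So are the product comparisons of $F^\sharp$, their inverses, and therefore the structure maps of $F^\sharp A$.
This lifts $F^\sharp$ to a homomorphism $\cX\to\K(\cC)$ over $\cC$.

Any such homomorphism $H$ agrees with $F^\sharp$ in $\Seq(\cC)$, by Lemma~\ref{lem:seq}.
The $j$-th change action of $HA$ is $\gamma(H\Delta^jA)=\CAct(H)(\alpha(\Delta^jA))$, so the structures agree too.

Thus the forgetful functor from models to $\Cart$ has right adjoint $\K$.
By the dual of Beck's theorem \cite[VI.7]{MacLane}, it remains to show that it creates equalisers of pairs that have a split equaliser in $\Cart$.
Let $e:\cE\to\cX$ be a split equaliser of two homomorphisms.
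Then $\CAct(e)$ is an equaliser of their images, so $\alpha e=\CAct(e)\alpha'$ for a unique $\alpha'$.
Since $e$ is monic, $\alpha'$ is a model structure.
Since $\CAct(e)$ is monic, the factorisation of any homomorphism through $e$ is a homomorphism.
\end{proof}

\begin{rem}
The case $F=\Id_\cC$ is the relativised final coalgebra theorem of \cite{AO}, for the corrected category.
There too uniqueness has to be read over $\cC$, since the constant functor at $1$ is always a homomorphism.
\end{rem}

\subsection{Failure of cartesian closure}
The obstruction to exponentials is an Eckmann--Hilton argument: if changes act trivially on $B$, then composition in $B^B$ forces them to commute.

\begin{thm}\label{thm:notclosed}
Let $\cK$ be either $\K(\cC)$ or $\CAct_\omega(\cC)$.
Then $\cK$ is cartesian closed if and only if $\cC$ is a cartesian closed preorder.
Furthermore, if $\cC$ contains a noncommutative monoid, then $\K(\cC)$ has no faithful homomorphism into any cartesian closed model.
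\end{thm}
\seeapp{app:coherent}

\section{Higher-order derivatives as cubes}\label{sec:cubical}

We now regard elements of $T^nA$ as $n$-dimensional cubes, with one direction for each factor $T$, numbered from the left.

\subsection{Intervals and flips}

\begin{defi}\label{def:interval}
An \emph{interval structure} on a cartesian category is a monad $(T,z,\mu)$, with $T$ a cartesian functor, together with two monad morphisms $s,t:T\Rightarrow\Id$.
A \emph{flip} for it is a natural transformation $c:T^2\Rightarrow T^2$ such that
\begin{gather*}
c\circ c=\Id,\qquad Tc\circ cT\circ Tc=cT\circ Tc\circ cT,\\
c\circ zT=Tz,\qquad \mu\circ c=\mu,\qquad c\circ\mu T=T\mu\circ cT\circ Tc,\\
sT\circ c=Ts,\qquad tT\circ c=Tt.
\end{gather*}
\end{defi}

\begin{lem}\label{lem:monad}
Every model has an interval structure, given by its own $T,s,t,z$ and
\begin{equation}\label{eq:mu}
\mu(\sigma)=Ts(\sigma)\then tT(\sigma).
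\end{equation}
Homomorphisms preserve this structure up to their comparisons.
\end{lem}
\seeapp{app:cubical}

A flip on a model means a flip for this interval structure.

Let $\BB$ be the category whose objects are the natural numbers and whose morphisms $n\to m$ are the functions $\{1,\dots,n\}\to\{1,\dots,m\}\cup\{\bot,\top\}$, composed so that $\bot$ and $\top$ stay fixed.
Juxtaposition, written $+$, is a strict monoidal structure on $\BB$ and is also its coproduct.
Let $\Ble$ be the monoidal subcategory of functions that are monotone on the preimage of $\{1,\dots,m\}$.
We name the morphisms
\[
z:0\to1,\qquad \mu:2\to1,\qquad s,t:1\to0,\qquad c:2\to2,
\]
where $\mu$ has constant value $1$, $s$ and $t$ have values $\bot$ and $\top$, and $c$ is the transposition.

\begin{lem}\label{lem:presentation}
An interval structure extends uniquely to a strict monoidal functor $n\mapsto T^n$ from $\Ble$ to endofunctors.
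A flip extends it uniquely to $\BB$.
\end{lem}
\seeapp{app:cubical}

\noindent\emph{Notation.}
A morphism $\varphi:n\to m$ also denotes the induced transformation $T^n\Rightarrow T^m$.
We write $z^n$ for the morphism $0\to n$, and $e_i:1\to n$ for the morphism with value $i$.

\subsection{Pointwise exponentials}
In a cartesian closed category with an interval structure, define
\[
\theta:T(B^A)\to(TB)^A,\qquad \theta(p)(a)=T\ev(p,za).
\]

\begin{defi}
A \emph{$\lambda$-model} is a cartesian closed model in which every $\theta$ is invertible.
\end{defi}

For $f:Y\times A\to B$ we always have $\theta(T(\Lambda f)(p))=\lambda a.\,Tf(p,za)$.
In a $\lambda$-model, therefore, $\theta$ identifies the derivative of an abstraction with the abstraction of a partial derivative.
Conversely, if $\Delta(B^A)=(\Delta B)^A$ and differentiation commutes with abstraction, then $\theta$ is the usual isomorphism $B^A\times(\Delta B)^A\cong(B\times\Delta B)^A$.

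\begin{prop}\label{prop:flip}
A $\lambda$-model has exactly one flip.
Every homomorphism from a $\lambda$-model to a model equipped with a flip preserves the flip.
\end{prop}
\seeapp{app:cubical}

\subsection{Parallelised objects}
In a model, the projection $s:TA\to A$ is a product projection.
We can extract a model from any interval structure by keeping the objects for which this holds hereditarily.

\begin{defi}
Let $\cE$ have an interval structure.
A \emph{parallelised object} $X$ consists of change actions $(X_j,X_{j+1},\oplus_j,+_j,0_j)$ in $\cE$ and isomorphisms $\tau_j:TX_j\to X_j\times X_{j+1}$, for $j\geq0$.
We require $\tau_j$ to identify $s,t,z$ with the source, target and identities of the $j$-th change action, and \eqref{eq:mu} to hold on $T^2X_j$ for its composition.
The category $\Par(\cE)$ has these objects, and its morphisms $X\to Y$ are all the morphisms $X_0\to Y_0$ of $\cE$.
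\end{defi}

\begin{lem}\label{lem:par}
Let $\cE$ have an interval structure.
\begin{enumerate}
\item $\Par(\cE)$ is a model, with $\Delta$ the shift and $\partial f=\pi_2\tau_0\circ Tf\circ\tau_0^{-1}$. The maps $\tau_0$ identify its interval structure with that of $\cE$. In particular it inherits any flip of $\cE$.
\item If $\cE$ is cartesian closed and every $\theta$ is invertible, then $\Par(\cE)$ is a $\lambda$-model, with $(Y^X)_j=(Y_j)^{X_0}$.
\item Let $G:\cX\to\cE$ be a cartesian functor from a model, with a natural isomorphism $GT\cong TG$ respecting $s,t,z,\mu$. Then $\widetilde GA=(G\Delta^jA)_j$ and $\widetilde Gf=Gf$ define a homomorphism $\cX\to\Par(\cE)$.
\end{enumerate}
\end{lem}
\seeapp{app:cubical}

Let $\MM$ be $\Ble$ or $\BB$.
The functor category $[\MM,\cC]$ has an interval structure with $(TX)(n)=X(n+1)$, in which $\varphi$ acts by $X(n+\varphi)$.
When $\MM=\BB$ it also has a flip.
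Call a parallelised object of $[\MM,\cC]$ \emph{normal} if $TX_j=X_j\times X_{j+1}$ and $\tau_j=\Id$ for all $j$.
Write $\K_\MM(\cC)$ for the full subcategory of normal objects, and put $\varepsilon X=X_0(0)$.

\begin{prop}\label{prop:cubical}
The category $\K_\MM(\cC)$ is a model, and there is a homomorphism $\Par([\MM,\cC])\to\K_\MM(\cC)$ that is an equivalence of categories. Moreover:
\begin{enumerate}
\item $\K_{\Ble}(\cC)$ is the cofree model on $\cC$, and so is isomorphic to $\K(\cC)$;
\item every model over $\cC$ equipped with a flip has a unique flip-preserving homomorphism to $\K_\BB(\cC)$ over $\cC$.
\end{enumerate}
\end{prop}
\seeapp{app:cubical}

\section{Cartesian closed change action models}\label{sec:closed}

\subsection{The cofree \texorpdfstring{$\lambda$}{lambda}-model}

\begin{thm}[Cofree $\lambda$-model]\label{thm:lambda}
If $\cC$ is cartesian closed and has countable limits, then $\K_\BB(\cC)$ is a $\lambda$-model, and it is the cofree $\lambda$-model on $\cC$.
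\end{thm}
\begin{proof}
For $X,Y,Z:\BB\to\cC$, natural transformations $g:Z\times X\to Y$ correspond bijectively to natural families $h_{m,n}:Z(n)\times X(m)\to Y(m+n)$, by
\[
h_{m,n}=g_{m+n}\circ\big(Z(\mathrm{inr})\times X(\mathrm{inl})\big),\qquad g_k=Y(\nabla)\circ h_{k,k}.
\]
Here $\mathrm{inl},\mathrm{inr}$ are the coproduct injections and $\nabla$ is the codiagonal.
Consequently $[\BB,\cC]$ has exponentials
\[
Y^X(n)=\int_{m\in\BB}Y(m+n)^{X(m)},
\]
and these ends exist because $\BB$ has countably many morphisms.
If $h$ is the family corresponding to $\ev$, then the family corresponding to $T\ev\circ(\Id\times z)$ is $(h_{m,n+1})_{m,n}$.
So the component of $\theta$ at $n$ is the identity of $\int_mY(m+n+1)^{X(m)}$.
By Lemma~\ref{lem:par}(2) and Proposition~\ref{prop:cubical}, $\K_\BB(\cC)$ is a $\lambda$-model.

By Proposition~\ref{prop:flip}, a $\lambda$-model over $\cC$ has a flip, which every homomorphism to $\K_\BB(\cC)$ preserves.
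Proposition~\ref{prop:cubical}(2) now gives existence and uniqueness.
\end{proof}

Restriction along $\Ble\subseteq\BB$ gives a faithful homomorphism $\K_\BB(\cC)\to\K(\cC)$.
So the cofree $\lambda$-model still consists of coherent $\omega$-change actions.
They now come with compatible actions of the symmetric groups on their derivative spaces, and morphisms must respect these actions.

\subsection{Embedding in a \texorpdfstring{$\lambda$}{lambda}-model}

\begin{thm}\label{thm:embedding}
A model has a fully faithful homomorphism into a (possibly large) $\lambda$-model if and only if it admits a flip.
\end{thm}
\seeapp{app:closed}

\begin{exa}
Suppose that $\alpha$ preserves the chosen products strictly and that
\begin{align*}
\partial{\oplus}(a,\delta,u,w)&=u\oplus w, & u+(\delta\oplus w)&=\delta+(u\oplus w),\\
\partial{+}(\delta,\delta',w,w')&=w+w', & \partial^2f(a,\delta,u,w)&=\partial^2f(a,u,\delta,w).
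\end{align*}
Then $c(a,\delta,u,w)=(a,u,\delta,w)$ is a flip.
Indeed $\mu(a,\delta,u,w)=(a,u+(\delta\oplus w))$, so the right column gives $\mu c=\mu$ and naturality.
The left column gives $tT\circ c=Tt$. It also shows that $T\mu$ merges directions $2,3$ by the same coordinate formula as $\mu T$ uses for directions $1,2$, which is the equation for $c\circ\mu T$.
The remaining equations concern only permutations, projections and zeros.

These hypotheses hold for the flat model ($\oplus=\pi_1$) of a generalised cartesian differential category \cite{Cruttwell} and for cartesian difference categories \cite{AL}. In both cases the symmetry of $\partial^2f$ follows from the second, sixth and seventh axioms.
They also hold for the Kleene polynomial model of \cite{AO}, where ${\oplus}={+}$ and $\partial p(a,\delta)=\sum_i\delta_i\,p_i(a+\delta)$, subscripts on $p$ denoting formal partial derivatives.
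With $x=a+\delta+u+w$ one has
\[
\partial^2p(a,\delta,u,w)=\sum_iw_i\,p_i(x)+\sum_{i,j}(\delta_i+w_i)(u_j+w_j)\,p_{ij}(x),
\]
and $p_{ij}=p_{ji}$ by induction on $p$.
All these models therefore embed fully in $\lambda$-models.
In contrast, $\K(\Set)$ admits no flip, by Theorems~\ref{thm:notclosed} and~\ref{thm:embedding}.
\end{exa}

\subsection{Arbitrary exponentials}
To show that Theorem~\ref{thm:lambda} has no analogue for all cartesian closed models, we play two such models against each other.

For a model $\cX$, let $\cX_\ab$ be the full subcategory of objects that admit an abelian group structure.
It is closed under finite products, and it contains $G^A$ whenever it contains $G$ and the exponential exists.
It is also closed under $\Delta$, because $\Delta G$ is the kernel of the group homomorphism $s:TG\to G$.
Hence it is a model.

\begin{lem}\label{lem:ab}
In $\K(\Set)$, the exponential $G^A$ exists for every object $A$ and every abelian group $G$.
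In particular $\K(\Set)_\ab$ is a cartesian closed model.
\end{lem}
\seeapp{app:closed}

The second model consists of families of two-term chain complexes.
Let $\FF=\{0,1\}$ be the field with two elements.
An object $X=(S,M,L,\beta)$ of $\cW$ comprises a finite set $S$, finite $\FF$-vector spaces $M$ (in degree one) and $L$ (in degree two), and a linear map $\beta_x:L\to M$ for each $x\in S$.
A morphism $X\to X'$ is a function $f:S\to S'$ with linear maps $f^1_x:M\to M'$ and $f^2_x:L\to L'$ such that $f^1_x\beta_x=\beta'_{f(x)}f^2_x$.
We regard $\cW$ as lying over $\Set$ by $X\mapsto S$.

\begin{lem}\label{lem:W}
The category $\cW$ is a cartesian closed model, with $\Delta X=(M,L,0,0)$.
Its action $\oplus$ is $(x,\delta)\mapsto x$ on sets, $(u,w)\mapsto u+\beta_xw$ in degree one, and the identity in degree two.
\end{lem}
\seeapp{app:closed}

The maps $\beta_x$ can vary with $x$, whereas all points of a change action have equally many changes.
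This leads to a contradiction.

\begin{thm}\label{thm:nocofree}
There is no cofree cartesian closed model on $\Set$.
\end{thm}
\begin{proof}
Suppose $(\cR,U)$ is one, and write $\cK=\K(\Set)$.
There are homomorphisms $J:\cR\to\cK$ and $H:\cK_\ab\to\cR$ over $\Set$, by Theorem~\ref{thm:cofree} and Lemma~\ref{lem:ab}. Both preserve abelian groups.
The model $\cR_\ab$ is cartesian closed, so by uniqueness $HJ:\cR_\ab\to\cR$ is the inclusion.
Likewise $JH:\cK_\ab\to\cK$ is the inclusion.
Thus $J$ restricts to an isomorphism $\cR_\ab\cong\cK_\ab$.
There is also a homomorphism $\cW\to\cR$ over $\Set$, whose composite with $J$ is the canonical one into $\cK$.
We use the same names for objects of $\cW$ and their images. Consider
\begin{gather*}
A=(1,\FF,0,0),\qquad Q=(\FF,0,0,0),\\
B_i=(1,\FF,\FF,\,i\cdot\Id)\quad(i=0,1),\qquad B=(\FF,\FF,\FF,\,\beta_x=x\cdot\Id).
\end{gather*}

For $Y\in\cW$, form $Y^A$ in $\cR$ and let $\nu(Y)$ be the cardinality of $U\Delta(Y^A)$.
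For a point $y:1\to Y$, let $\Out(Y,y)\subseteq UT(Y^A)$ be the set of arrows whose source is the constant function at $y$.
This set has cardinality $\nu(Y)$, whatever $y$ is, and $\Out$ is a product-preserving functor on pointed objects of $\cW$.
The objects $A,Q,B_0,B_1$ are abelian groups, so $\nu(Q)$ and $\nu(B_i)$ can be computed in $\cK_\ab$.
The computation, in Lemma~\ref{lem:count}, gives
\[
\nu(Q)=1,\qquad \nu(B_1)=2,\qquad \nu(B_0)\geq4.
\]

The pointed object $B_0$ is a retract of $(B,0)$, by the zero chain map over $x=1$. Hence $\nu(B)\geq4$.
Let $r:Q\times B_0\times B_1\to B$ be the identity on sets and, over $x$, the projection onto the complex $B_x$.
It is split by the inclusions of these summands, so it induces a surjection onto $\Out(B,1)$.
As $\Out(Q,1)$ is a singleton, the map $r(1,-,-):B_0\times B_1\to B$ induces a surjection too.
But this map factors through $B_1$.
Hence $\nu(B)\leq\nu(B_1)=2$, a contradiction.
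\end{proof}

\section{Related work, open questions and conclusions}\label{sec:related}

The closest earlier work is \cite{AO}; see also the thesis \cite{Thesis}.
From \cite{AO} we take the category of sequences, the formula for $\gamma$, the map sending a morphism to its iterated derivatives, and the reading of regularity as functoriality.
Derivatives are also treated as functors, and iterated cubically, by Bertram \cite{Bertram}.

Cofreeness and comonadicity are known for cartesian differential categories and their generalised form \cite{CS,Cruttwell,Lemay,GL}.
Lemay's construction \cite{Lemay} is the nearest to ours.
Kelly \cite{Kelly} gives, in dual form, a general method for building cofree coalgebras of copointed endofunctors.
Theorem~\ref{thm:cofree} belongs to this tradition; its specific content is the identification of the right subcategory of $\omega$-change actions.

The tangent bundle monad appears in \cite{Manzyuk,CC,AL} under stronger axioms.
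Our flip is modelled on the canonical flip of a tangent category \cite{CC}.
Those of its equations that omit $s$ and $t$ define a symmetric monoid in the sense of \cite{Burroni,Grandis}, a notion also used for coherent differentiation by Ehrhard and Walch \cite{EW}.
The category $\BB^{\mathrm{op}}$ is the cartesian cube category, for which the path object is known to be a shift \cite{Awodey}, and the end in Theorem~\ref{thm:lambda} is an instance of Day's formula \cite{Day}.
Encoding differential structure as an action of a monoidal category is Leung's idea \cite{Leung}.
The sufficiency half of Theorem~\ref{thm:embedding} adapts Garner's embedding of tangent categories \cite{Garner}, with cubes in place of Weil algebras.
Exponentials like those of $\cW$ occur in the semantics of automatic differentiation \cite{VS}.

We have not determined the weakest completeness assumption under which a cofree $\lambda$-model exists, nor exactly which base categories can replace $\Set$ in Theorem~\ref{thm:nocofree}.

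In summary, coherent $\omega$-change actions are universal among all change action models, but they have exponentials only in degenerate cases.
Pointwise exponentials force second derivatives to be symmetric.
Once that symmetry is recorded as structure, the cofree construction preserves cartesian closure in the presence of countable limits.

\appendix

\section{Supplementary material for Section~\ref{sec:coherent}}\label{app:coherent}

\begin{proof}[Proof of Lemma~\ref{lem:seq}]
Put $F^\sharp A=(F\Delta^kA)_k$.
Define $\kappa^n_A:FT^nA\to(F^\sharp A)[n]$ by $\kappa^0_A=\Id$ and
\begin{equation}\label{eq:kappa}
\kappa^{n+1}_A=\pair{\kappa^n_A\circ FT^n\pi_1,\ \kappa^n_{\Delta A}\circ FT^n\pi_2},
\end{equation}
where the second component supplies the coordinates whose index contains $n+1$.
Each $\kappa^n$ is invertible, since $FT^n$ preserves products.
For $S\subseteq\{1,\dots,n\}$, let $r_S:T^n\Rightarrow T^{|S|}$ apply $\pi_1:T\Rightarrow\Id$ to the factors outside $S$, numbered from the left.
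Induction on $n$, using \eqref{eq:kappa} and naturality of $r_S$, gives
$\kappa^n(x)|S=\kappa^{|S|}(Fr_S(x))$.
Therefore the maps
\[
(F^\sharp f)[n]=\kappa^n_B\circ FT^nf\circ(\kappa^n_A)^{-1}
\]
commute with restrictions.
They define a functor $F^\sharp$, which is cartesian because every $FT^n$ is.
Equation \eqref{eq:kappa} says that its comparison at level $n$ is $\kappa^{n+1}_A(\kappa^n_{TA})^{-1}$.
Hence the comparison is natural.

Let $H$ be any homomorphism with $\varepsilon H=F$, and let $h=\pair{H\pi_1,H\pi_2}$.
Then $(HA)_k=\varepsilon H\Delta^kA=F\Delta^kA$ and $(Hf)[0]=Ff$. Also
\[
(Hf)[n+1]=(THf)[n]=h_B[n]\circ(HTf)[n]\circ h_A[n]^{-1}.
\]
The right side involves only level $n$ of images under $H$, so $H$ is determined by induction.
\end{proof}

\begin{lem}\label{lem:EH}
Let $E$ be a monoid in $\CAct(\cD)$ whose action $\oplus$ is trivial.
If $B$ is a retract of $E$ in $\CAct(\cD)$ and has a global point, then $\Delta B$ is commutative.
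\end{lem}
\begin{proof}
Let $m$ and $e$ be the multiplication and unit, and put $u*v=\partial m((e,e),(u,v))$.
As the action is trivial, regularity makes $*$ a monoid homomorphism $\Delta E\times\Delta E\to\Delta E$.
The unit laws give $u*0=u=0*u$.
Hence $u+v=u*v=v+u$.
Let $i:B\to E$ have retraction $r$, and let $b$ be a global point of $B$.
Then $\partial r(ib,-):\Delta E\to\Delta B$ is a monoid homomorphism with section $\partial i(b,-)$, so $\Delta B$ is commutative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notclosed}]
For $Z\in\cC$, let $dZ=(Z,1,1,\dots)$ with its trivial structure.
In either category, regularity forces the components $f_n$, $n\geq1$, of a map $dZ\to A$ to be zero.
Conversely, any $f_0$ extends to a morphism by taking $\partial f$ to be the constant map $0$.
Thus $d$ is a left adjoint of $\varepsilon$, and it preserves products.

Given a monoid $N$ in $\cC$, let $B=(1,N,1,1,\dots)$, where $\Delta B=dN$ has the monoid structure induced by $N$ and every $\oplus_j$ is a projection.
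This is a coherent $\omega$-change action with a global point.

Suppose $\cK$ is cartesian closed.
Then so is $\cC$, because
\[
\cC(Z\times X,Y)\cong\cK(dZ\times dX,dY)\cong\cC\big(Z,\varepsilon((dY)^{dX})\big).
\]
Let $E=B^B$.
Morphisms $e:Z\to E_0$ correspond bijectively to maps $dZ\times B\to B$.
Such a map is determined by its component at level $1$, which is $n\mapsto\ev_1((e,*),(0,n))$ for $n\in N$.
The pair $(\ev_1,\ev_2)$ is a differential map into the trivial change action $(N,1)$.
Hence, for $u\in E_1$,
\[
\ev_1((e\oplus u,*),(0,n))=\ev_1((e,*),(0,n)),
\]
and so $e\oplus u=e$.
Now $E$ is a monoid under composition, and $B$ is a retract of $E$ by constant functions and evaluation at the point.
Apply the cartesian functor $\cK\to\CAct(\cC)$, $A\mapsto(A_0,A_1)$.
Lemma~\ref{lem:EH} shows that $N$ is commutative.
Take for $N$ the endomorphism monoid $(Y\times Y)^{Y\times Y}$.
Its elements $\pair{\pi_1,\pi_1}$ and $\pair{\pi_2,\pi_2}$ commute only if $\pi_1=\pi_2:Y\times Y\to Y$.
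Since $Y$ is arbitrary, $\cC$ is a preorder.

Conversely, in a preorder every monoid is terminal, so $\varepsilon:\cK\to\cC$ is an equivalence.

For the last assertion, let $H$ be a faithful homomorphism from $\K(\cC)$ to a cartesian closed model $(\cY,\alpha)$.
We have $s=t$ on $T(HB)$.
For $E=(HB)^{HB}$ and $p\in TE$ it follows that
\[
\ev(tp,b)=t\,T\ev(p,zb)=s\,T\ev(p,zb)=\ev(sp,b).
\]
So $E$ has trivial action.
Lemma~\ref{lem:EH}, applied to $\alpha(E)$ and $\alpha(HB)$, shows that $H\Delta B$ is commutative.
By faithfulness, so is $N$.
\end{proof}

\section{Supplementary material for Section~\ref{sec:cubical}}\label{app:cubical}

\begin{proof}[Proof of Lemma~\ref{lem:monad}]
The arrows in \eqref{eq:mu} are composable by naturality of $t$, and $\mu$ is natural because every $Tf$ preserves composition.
The unit laws are $\mu(zT(p))=zs(p)\then p=p$ and $\mu(Tz(p))=p\then zt(p)=p$.
Also $sz=tz=\Id$, $s\mu=s\circ Ts$ and $t\mu=t\circ tT$.
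For $\rho\in T^3A$, put $\sigma=tT^2(\rho)$.
Both $\mu(\mu T(\rho))$ and $\mu(T\mu(\rho))$ equal
\[
T(s\circ Ts)(\rho)\then Ts(\sigma)\then tT(\sigma).
\]
For the first use that $Ts$ preserves composition, and for the second use naturality of $t$.
Homomorphisms preserve every ingredient of these definitions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:presentation}]
Finite ordinals and monotone maps form the free strict monoidal category on a monoid $(z,\mu)$ \cite[VII.5]{MacLane}.
Finite ordinals and all maps form the free strict monoidal category on a monoid with a morphism $c$ satisfying the first five equations of Definition~\ref{def:interval} \cite{Grandis}.
All our equations hold in $\BB$.
Those involving $s$ and $t$ let us move each occurrence of $s$ or $t$ towards the source, past $z$, $\mu$ and $c$.
Thus each formal composite equals a juxtaposition of copies of $s,t,\Id$ followed by a composite free of $s$ and $t$.
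Every morphism of $\Ble$ or $\BB$ has exactly one factorisation of this form: the first part records which elements go to $\bot$ and $\top$, and the second is the remaining function.
By the cited results this function determines the second formal composite up to the equations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flip}]
Let $\cX$ be a $\lambda$-model.
For an object $B$, put $E=B^{TB}$ and let $\iota:1\to TE$ be the point that $\theta$ sends to the identity of $TB$.
Thus $T\ev(\iota,za)=a$ for $a\in TB$.
Applying $T^n$ gives
\begin{equation}\label{eq:separate}
\sigma=T^{n+1}\ev\big(z^nT(\iota),\,T^nz(\sigma)\big)\qquad(\sigma\in T^n(TB)).
\end{equation}

\emph{Step 1: detecting transformations.}
Let $H,P:\cX\to\cY$ be cartesian functors and $n\geq1$.
We claim that a natural transformation $\varphi:HT^n\Rightarrow P$ is determined by the composites $\varphi\circ He_i$, $1\leq i\leq n$.
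This is trivial for $n=1$.
For $\varphi:HT^{n+1}\Rightarrow P$, equation \eqref{eq:separate} and naturality with respect to $\ev$ and the projections give
\[
\varphi_B=P\ev\circ\big\langle(\varphi\circ He_{n+1})_E\circ H(\iota\circ{!}),\ (\varphi\circ HT^nz)_{TB}\big\rangle.
\]
The induction hypothesis applies to $\varphi\circ HT^nz$, which proves the claim.

\emph{Step 2: constructing $c$.}
For $f:Y\times A\to B$, $p\in TY$ and $q\in TA$, put
\[
L_f(p,q)=T^2f(zT(p),Tz(q)),\qquad R_f(p,q)=T^2f(Tz(p),zT(q)).
\]
By \eqref{eq:separate}, $\sigma=L_\ev(\iota,\sigma)$ for $\sigma\in T^2B$.
Define $c_B(\sigma)=R_\ev(\iota,\sigma)$.
We show that $c\circ L_f=R_f$ for every $f$.

Let $k:TY\times A\to TB$ be $k(p,a)=Tf(p,za)$, so that $Tk(zp,q)=L_f(p,q)$.
Let $j:E\times TY\to B^A$ be $j(e,p)=\lambda a.\,e(k(p,a))$.
Then $Tj(\iota,zp)=T(\Lambda f)(p)$, because $\theta$ sends both sides to $\lambda a.\,k(p,a)$.
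Apply $T^2$ to the equation $\ev(e,k(p,a))=\ev(j(e,p),a)$, and evaluate at $(Tz(\iota),z^2p,zT(q))$.
By naturality of $z$, the left side becomes
\[
R_\ev(\iota,Tk(zp,q))=c(L_f(p,q)),
\]
and the right side becomes
\[
R_\ev(Tj(\iota,zp),q)=R_\ev(T(\Lambda f)(p),q)=R_f(p,q).
\]

\emph{Step 3: the axioms.}
For $g:B\to B'$ we obtain
\[
T^2g(c\sigma)=R_{g\circ\ev}(\iota,\sigma)=c\,L_{g\circ\ev}(\iota,\sigma)=c\,T^2g(\sigma),
\]
so $c$ is natural.
Taking $f$ to be a projection gives $c\circ zT=Tz$ and $c\circ Tz=zT$.
It follows that $T^acT^b$ acts on the transformations induced by morphisms $1\to a+2+b$ just as the corresponding transposition does in $\BB$.
The flip equations hold in $\BB$, so the two sides of each have the same composite with every $e_i$.
By Step~1 they are equal.

Finally, let $H:\cX\to\cY$ be a homomorphism and $c'$ a flip on $\cY$.
Transport $c'H$ along the comparison to a transformation $HT^2\Rightarrow HT^2$.
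It interchanges $He_1$ and $He_2$, as does $Hc$, so the two agree by Step~1.
The case $H=\Id$ gives uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:par}]
(1) Finite products of parallelised objects are formed componentwise, since $T$ is cartesian.
We must show that each $f:X_0\to Y_0$ gives an internal functor $(f,Tf)$.
It preserves $s,t,z$ by naturality.
Identify $TX_0$ with $X_0\times X_1$, and take composable arrows $p=(a,u)$ and $q=(a\oplus u,v)$.
The element
\[
\sigma=(p,zv)\in TX_0\times TX_1\cong T^2X_0
\]
has $Ts(\sigma)=p$ and $tT(\sigma)=q$.
By \eqref{eq:mu} and naturality,
\[
Tf(p\then q)=Tf(\mu\sigma)=\mu(T^2f(\sigma))=Tf(p)\then Tf(q).
\]
The assignment $f\mapsto(f,\partial f)$ is a cartesian functor because $T$ is one.
The two interval structures agree because both satisfy \eqref{eq:mu}.

(2) The $n$-fold iterate of $\theta$ is the natural isomorphism $T^n(B^A)\to(T^nB)^A$ sending $\sigma$ to $\lambda a.\,T^n\ev(\sigma,z^na)$.
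These isomorphisms commute with every $\varphi:n\to m$ in $\Ble$, since $\varphi$ is natural and $\varphi z^n=z^m$.
So the cartesian functor $(-)^{X_0}$ takes a parallelised object $Y$ to a parallelised object.
The functor $X\mapsto X_0$ is fully faithful and cartesian, so the result is an exponential in $\Par(\cE)$.
By (1), its map $\theta$ is that of $\cE$.

(3) Use the images of the change actions $\alpha(\Delta^jA)$, and take for $\tau_j$ the composite
$TG\Delta^jA\cong GT\Delta^jA\cong G\Delta^jA\times G\Delta^{j+1}A$.
The hypothesis makes this a parallelised object.
The functor $\widetilde G$ preserves $\Delta,\oplus,+,0$ by construction, and $\partial$ by naturality of $GT\cong TG$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubical}]
A \emph{relabelling} of parallelised objects is a family of isomorphisms $\rho_j:X_j\to Y_j$ that respects $\tau,\oplus,+,0$ and has identity components at $0\in\MM$.
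Every $X$ has exactly one relabelling to a normal object $Y=NX$.
Indeed, we are forced to define recursively
\begin{align*}
Y_j(0)&=X_j(0), & Y_j(n+1)&=Y_j(n)\times Y_{j+1}(n),\\
\rho_{j,0}&=\Id, & \rho_{j,n+1}&=(\rho_{j,n}\times\rho_{j+1,n})\circ\tau_{j,n},
\end{align*}
and to transport all the structure along these isomorphisms. The result is normal by naturality of $\tau_j$.
Conjugation by $\rho_0$ makes $N$ an equivalence $\Par([\MM,\cC])\to\K_\MM(\cC)$ over $\cC$.
It commutes with $\Delta$ and fixes normal objects.
Give $\K_\MM(\cC)$ the products $N(X\times Y)$ and the model structure obtained by restricting $\CAct(N)\circ\alpha$.
As relabellings respect the structure, $N$ is a homomorphism. When $\MM=\BB$, transport the flip along it.

Let $(\cX,F)$ be a model over $\cC$, equipped with a flip if $\MM=\BB$.
By Lemma~\ref{lem:presentation}, $(GA)(n)=FT^nA$ defines a cartesian functor $G:\cX\to[\MM,\cC]$.
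It satisfies $GT=TG$, compatibly with all morphisms of $\MM$.
So $N\widetilde G$ is a homomorphism of the required kind.

Let $H$ be another.
Iterating its comparison gives isomorphisms
\[
\rho_{A,n}:FT^nA=(HT^nA)_0(0)\ \cong\ \big(T^n(HA)_0\big)(0)=(HA)_0(n).
\]
These are natural in $A$ and are identities for $n=0$.
They are natural in $n\in\MM$ because $H$ preserves $s,t,z,\mu$ and, where present, $c$.
By construction and naturality,
\[
\rho_{A,n+1}=\pair{H\pi_1,H\pi_2}_n\circ\rho_{TA,n}=(\rho_{A,n}\times\rho_{\Delta A,n})\circ\pair{G\pi_1,G\pi_2}_n.
\]
Thus the family $(\rho_{\Delta^jA})_j$ respects $\tau$.
It respects $\oplus,+,0$ by naturality in $A$.
So it is a relabelling $\widetilde GA\to HA$, natural in $A$, with normal codomain.
Therefore $H=N\widetilde G$.
\end{proof}

\section{Supplementary material for Section~\ref{sec:closed}}\label{app:closed}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
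A flip can be pulled back along a fully faithful homomorphism, so necessity follows from Proposition~\ref{prop:flip}.

Conversely, let $\cX$ have a flip.
Since $+$ is the coproduct of $\BB$, every object of $\BB$ is a monoid and every morphism is a monoid homomorphism.
By Lemma~\ref{lem:presentation}, the $T^n$ are therefore monads and the morphisms of $\BB$ induce monad morphisms.
Let $\cD$ be the Grothendieck construction of the resulting family of Kleisli categories.
Explicitly, its objects are pairs $(A,n)$, and a morphism $(A,n)\to(B,m)$ is a pair $(f,\varphi)$ with $f:A\to T^nB$ in $\cX$ and $\varphi:m\to n$ in $\BB$.
Composition is
\[
(g,\psi)\circ(f,\varphi)=\big([\Id_n,\varphi]\circ T^ng\circ f,\ \varphi\psi\big).
\]
Since each $T^k$ is cartesian, $\cD$ has terminal object $(1,0)$ and products $(A\times B,n+m)$, with projections $(z^{n+m}\pi_1,\mathrm{inl})$ and $(z^{n+m}\pi_2,\mathrm{inr})$.
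The functor $JA=(A,0)$ is fully faithful and cartesian.

Put $I=(1,1)$, so that $(A,n)\times I^m\cong(A,n+m)$. Then
\[
\cD\big((A,n)\times I^m,JB\big)\cong\cX(A,T^{n+m}B)\cong\cD\big((A,n),JT^mB\big).
\]
On both sides, precomposition with $(f,\varphi):(A',n')\to(A,n)$ sends $g$ to $([\Id_{n'},\varphi]+m)\circ T^{n'}g\circ f$.
On both sides, a morphism $\psi:m\to m'$ of $\BB$ acts by postcomposition with $n+\psi$.
Hence $JT^mB$ is the exponential $(JB)^{I^m}$, naturally in $B$ and $m$.

Let $\cE$ be the category of presheaves on $\cD$, and $y$ the Yoneda embedding.
Give $\cE$ the interval structure $T=(-)^{yI}$, with $z$ the constant functions, $\mu$ restriction to the diagonal, and $s,t$ evaluation at the points $\bot,\top$ of $I$.
Its maps $\theta$ interchange two exponents, so they are invertible.
As $y$ preserves products and exponentials, $G=yJ$ satisfies the hypothesis of Lemma~\ref{lem:par}(3).
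Then $\widetilde G$ is a fully faithful homomorphism into the $\lambda$-model $\Par(\cE)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ab}]
By Proposition~\ref{prop:cubical} we may work in $\Par(\cE)$, where $\cE=[\Ble,\Set]$.
It suffices to show that if an abelian group $G$ in $\cE$ underlies a parallelised object, then so does the exponential $G^A$ of $\cE$.

For $g\in G(n)$ and $1\leq i<n$, let $g(a,b)\in G(n-1)$ be its image under the morphism that sends $i$ to $a$ and $i+1$ to $b$, fixes each $j<i$, and lowers each $j>i+1$ by one. Put
\[
D_ig=g(i,i)-g(i,\bot)-g(\top,i)+g(\top,\bot).
\]
Call $G$ \emph{affine} if all $D_i$ vanish.
Equivalently, $\mu=Ts+tT-zs\circ tT$ holds at each of the groups $T^lG$.

\emph{An abelian group underlies a parallelised object if and only if it is affine.}
If $G$ underlies one, addition is an internal functor by Lemma~\ref{lem:par}(1), so composition is additive.
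A composable pair decomposes as $(p,q)=(p,e)+(e,q)-(e,e)$ with $e=zs(q)$.
Hence $p\then q=p+q-zs(q)$.
The same applies to each $T^lG$, so $G$ is affine by \eqref{eq:mu}.
Conversely, let $G$ be affine and $G_1=\ker(s:TG\to G)$.
Put $\tau(p)=(sp,\,p-zsp)$ and $a\oplus u=a+tu$, with the group addition on $G_1$.
The composition of this change action is $p+q-zs(q)$, so \eqref{eq:mu} holds.
The subgroup $G_1$ of $TG$ is again affine, and we iterate.

\emph{If $G$ is affine, so is $G^A$.}
Let $e\in G^A(n)$.
To prove $D_ie=0$ we must show that $\ev(\varphi D_ie,\xi)=0$ for all $\varphi:n-1\to k$ in $\Ble$ and all $\xi\in A(k)$.
Put $a=\varphi(i)$.
If $a$ is $\bot$ or $\top$, the four terms of $\varphi D_ie$ cancel in pairs.

Otherwise, form $k+3$ by replacing direction $a$ of $k$ with four consecutive directions $a_1<a_2<a_3<a_4$.
Define $\psi:n\to k+3$ in $\Ble$ as follows.
Send $i$ to $a_2$ and $i+1$ to $a_3$.
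Send $j<i$ to $\varphi(j)$, reading $a$ as $a_1$.
Send $j>i+1$ to $\varphi(j-1)$, reading $a$ as $a_4$.
Let $\xi'$ be the image of $\xi$ under the inclusion $k\to k+3$ that takes $a$ to $a_1$.
Let $\chi:k+2\to k$ merge three consecutive copies of $a$.
Each of the four morphisms defining $D_{a_2}$, followed by $\chi$, takes $\xi'$ to $\xi$ and takes $\psi e$ to the corresponding term of $\varphi D_ie$.
Since $\ev$ is natural, and additive in its first argument,
\[
\ev(\varphi D_ie,\xi)=\chi\,D_{a_2}\ev(\psi e,\xi')=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Products in $\cW$ are given by products of sets and direct sums of complexes.
A chain map out of a direct sum is a pair of chain maps.
It follows that the exponential $(X')^X$ has underlying set $\cW(X,X')$, spaces $(M')^S$ and $(L')^S$, and differential $\prod_{x\in S}\beta'_{f(x)}$ over $f$.

Make $\Delta X$ a monoid by addition in $M$ and in $L$.
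The object $X\times\Delta X$ has set $S\times M$, spaces $M\times L$ and $L$, and differential $\ell\mapsto(\beta_x\ell,0)$.
So the stated $\oplus$ is a morphism, and it is an action by linearity of $\beta_x$.
Define $\partial f$ by $(x,\delta)\mapsto f^1_x\delta$ on sets and $(u,w)\mapsto f^2_xw$ in degree one.
The derivative condition is immediate on sets and in degree two. In degree one it reads
\[
f^1_x(u+\beta_xw)=f^1_xu+\beta'_{f(x)}f^2_xw,
\]
which holds by the chain map equation.
Regularity follows from linearity of $f^1_x$ and $f^2_x$, because $\oplus$ does not change $x$.
The definition of $\partial f$ visibly respects identities, composition and projections.
\end{proof}

\begin{lem}\label{lem:count}
Let $A,Q,B_0,B_1$ be the images in $\K(\Set)$ of the objects in the proof of Theorem~\ref{thm:nocofree}.
Then $Q^A\cong Q$ and $B_1^A\cong Q\times B_1$, while $\varepsilon\Delta(B_0^A)$ has at least four elements.
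\end{lem}
\begin{proof}
The image of $(S,M,L,\beta)$ has underlying sequence $(S,M,L,1,1,\dots)$, and $(\oplus_0)_1(x,\delta,u,w)=u+\beta_xw$.

A map $f$ into $Q$ is determined by $f_0$, and $A_0=1$.
So every map $Z\times A\to Q$ factors uniquely through $Z$, and $Q^A\cong Q$.

A map $f:Z\to B_1$ is determined by $f_1$.
Indeed, only $f_1$ and $f_2$ have nontrivial codomains, and level $1$ of the derivative condition reads
\[
f_1\big(\oplus_0[1](\sigma)\big)=f_1(a,u)+f_2(\sigma),\qquad\sigma=(a,\delta,u,w).
\]
Let $v:Q\times B_1\times A\to B_1$ be the morphism of $\cW$ given over $x\in\FF$ by $(u,m)\mapsto u+xm$ in degree one and the identity in degree two.
Given $f:Z\times A\to B_1$ in $\K(\Set)$, put $g=f(-,0)$.
Let $k:Z\to Q$ be the map $y\mapsto\partial f((y,0),(0,1))$ followed by the morphism $\Delta B_1\to Q$ of $\cW$ that is the identity on sets.
By regularity,
\[
f_1((y,*),(\delta,m))=m\,k_0(y)+g_1(y,\delta).
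\]
So $f=v\circ(\pair{k,g}\times\Id)$.
Any such factorisation satisfies the displayed equation, which determines $k_0$ and $g_1$, and hence $k$ and $g$.
Thus $B_1^A\cong Q\times B_1$.

Define $h:A\times A\to B_0$ in $\Seq(\Set)$ by taking for $\partial h$ the image of the following morphism of $\cW$:
\[
T(A\times A)=(\FF^2,\FF^2,0,0)\longrightarrow(\FF,\FF,0,0)=\Delta B_0.
\]
It sends every $(\delta,\delta')$ to $0$, and over $(\delta,\delta')$ it is $(u,u')\mapsto\delta u'$ in degree one.
This morphism is additive in the change argument $(\delta,\delta')$, and the actions on $A$ and $B_0$ are trivial.
So $(h,\partial h)$ is a differential map.
As $\partial h$ is coherent, so is $h$.

Let $f:(B_0\times A)\times A\to B_0$ be $f(y,a,a')=y+h(a,a')$.
Let $p=(\eta,\delta)\in\FF^2$ be one of the four arrows in $\varepsilon T(B_0\times A)$, and let $q\in\varepsilon TA$ be the nonzero arrow. Then
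\[
f_1(p,z{*})=\eta,\qquad f_2(zT(p),Tz(q))=\delta.
\]
Since $f=\ev\circ(\Lambda f\times\Id)$, both values depend on $p$ only through $T(\Lambda f)(p)$.
So $B_0^A$ has four distinct arrows with a common source.
\end{proof}

\end{document}
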